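\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate,amssymb,mathrsfs}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dom}{\mathscr{D}}
\newcommand{\en}{{\mathcal F}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A short existence proof for a van der Waals mixture]{A short existence
proof for a single-phase flow mixture model with van der Waals pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
J\"ungel, Miky\v{s}ka, and Zamponi proved that the cross-diffusion equations
for a van der Waals mixture in a porous medium have global weak solutions which
approach equilibrium at an algebraic rate. A short, self-contained proof of
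their theorem is given. It tests a linearly regularized implicit Euler scheme
with two functions: the vector of chemical potentials and a truncation of the
total density. The first one gives the gradient bounds and the decay, and the
second one excludes vacuum. The argument works in every space dimension and
improves the rate of convergence from algebraic to exponential.
\end{abstract}

\maketitle


\section{Introduction}

Compositional models describe how the components of a fluid are carried through
a porous medium and diffuse against each other. For a single-phase mixture with
van der Waals pressure, J\"ungel, Miky\v{s}ka, and Zamponi
\cite[Theorem~1]{JMZ} showed that global weak solutions exist and that their
squared $L^2$ distance to equilibrium is of order $1/t$. The purpose of this
note is to prove their theorem by a simpler argument, which also yields
exponential decay.

\subsection*{Model equations}

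Let $\Omega\subset\R^d$ ($d\ge1$) be a bounded domain and
$Q=\Omega\times(0,\infty)$. The densities $c=(c_1,\ldots,c_n)$ solve
\begin{equation}\label{1.c}
  \pa_t c_i=\diver\bigg(c_i\na p+\eps\sum_{j=1}^n D_{ij}(c)\na\mu_j\bigg)
  \quad\mbox{in }Q,\ i=1,\ldots,n,
\end{equation}
where $\eps>0$. The pressure and the chemical potentials are
\begin{equation}\label{1.pmu}
  p=\rho\sigma-c\cdot Ac,\qquad
  \mu_i=\log c_i+\log\sigma+b_i\rho\sigma-2(Ac)_i,
\end{equation}
with the abbreviations
$$
  \rho=\sum_{i=1}^n c_i,\qquad \sigma=\frac{1}{1-b\cdot c}.
$$
The vector $b=(b_i)$ and the symmetric matrix $A=(a_{ij})$ have positive
entries. The admissible states form the bounded convex set
$$
  \dom=\{c\in\R^n:\ c_1,\ldots,c_n>0,\ b\cdot c<1\},
$$
and $\Phi:\dom\to\R^n$ denotes the map $c\mapsto\mu$. The boundary and initial
conditions are
\begin{equation}\label{1.bic}
  \mu=0\quad\mbox{on }\pa\Omega\times(0,\infty),\qquad
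  c(\cdot,0)=c^0\quad\mbox{in }\Omega.
\end{equation}

Let $\one=(1,\ldots,1)$, and let $\Pi$ be the orthogonal projection onto
$\one^\perp$. The matrix $D(c)$ is symmetric, depends continuously on
$c\in\dom$, and satisfies, for some $D_0$, $D_1>0$,
\begin{equation}\label{1.D0}
  D_0|\Pi v|^2\le v\cdot D(c)v\le D_1|\Pi v|^2
  \quad\mbox{for all }v\in\R^n,\ c\in\dom.
\end{equation}
Hence $D$ is bounded and $D\one=0$. The diffusion flux therefore involves only
the relative chemical potentials $q=\Pi\mu$, and $D\na\mu$ is understood as
$D\na q$. Writing $b_-=\min_i b_i$, $b_+=\max_i b_i$, and $\lambda^*$ for the
largest eigenvalue of $A$, we assume as in \cite{JMZ} that
\begin{equation}\label{1.kappa}
  \kappa:=\frac{b_-}{16\,b_+}-\frac{\lambda^*}{b_-}>0.
\end{equation}
Then $\Phi$ is bijective (Lemma \ref{lem.inv}). We set $c^\Gamma=\Phi^{-1}(0)$.
The superscripts $\Gamma$ and $0$ indicate evaluation at $c^\Gamma$ and $c^0$.
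The free energy density, the relative free energy, and its dissipation are
\begin{gather}
  \en(c)=\sum_{i=1}^n c_i(\log c_i-1)+\rho\log\sigma-c\cdot Ac,\qquad
  \en^*(c)=\en(c)-\en(c^\Gamma), \label{1.F}\\
  E(c)=\int_\Omega\en^*(c)dx,\qquad
  P(c)=\int_\Omega\big(|\na p|^2+\eps\na q:D(c)\na q\big)dx. \nonumber
\end{gather}

\subsection*{Main difficulties}

The mobility matrix of \eqref{1.c} degenerates at vacuum $\rho=0$, and the
pressure blows up as $b\cdot c\to1$. Three parts of the proof in \cite{JMZ}
carry most of the technical work, and each of them is replaced here.

The first part is the {\em approximate problem}. In \cite{JMZ}, it contains a
regularization of $4$-Laplace type, which makes $\mu$ bounded if $d\le3$, and it
is solved by monotone operator theory and the Leray--Schauder theorem. Bounded
potentials are not needed, because $c$ and $p$ are globally Lipschitz functions
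of $\mu$. We add the linear term $\tau\Delta\mu$, where $\tau$ is the time step,
and apply Schauder's theorem in $L^2$.

The second part is the {\em absence of vacuum}. In \cite{JMZ}, two regularized
logarithmic test functions are inserted in the limit equation, with intermediate
bounds for $\na\log(p/\rho)$ and $\na\sqrt p$. We test the scheme with the
truncation $(s-\rho)_+$ and obtain, for small $s>0$,
\begin{equation}\label{1.level}
  |\{\rho(t)\le s/2\}|\le 4|\{\rho^0<s\}|+CE(c^0)s,\quad t>0.
\end{equation}
This inequality contains both the positivity of $\rho$ and the bound for
$\log\rho$.

The third part is the {\em decay}. In \cite{JMZ}, it follows from a nonlinear
Gronwall argument for $E^2$, which uses the bound for $\log\rho$. We observe
that $\en^*(c)\le C(|c-c^\Gamma|^2+|p-p^\Gamma|^2)$ on all of $\dom$.
Poincar\'e's inequality then gives $\lambda E\le P$ for some $\lambda>0$, and
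the decay is exponential.

\subsection*{Global existence of solutions}

By a {\em weak solution} to \eqref{1.c}--\eqref{1.bic} we mean a measurable
function $c:Q\to\dom$ such that
\begin{equation}\label{1.reg}
  c_i-c_i^\Gamma,\ p-p^\Gamma,\ q_i\in L^2(0,\infty;H_0^1(\Omega)),\qquad
  c_i-c_i^\Gamma\in H^1(0,\infty;H^{-1}(\Omega)),
\end{equation}
equation \eqref{1.c} holds in $L^2(0,\infty;H^{-1}(\Omega))$, and $c(0)=c^0$.
The boundary condition is contained in \eqref{1.reg}. By $c(t)$ we always mean
the representative that is continuous in time.

\begin{theorem}[Existence and large-time asymptotics]\label{thm}
Let \eqref{1.D0} and \eqref{1.kappa} hold, and let $c^0:\Omega\to\dom$ be
measurable with $E(c^0)<\infty$.
\begin{enumerate}
\item[(i)] Problem \eqref{1.c}--\eqref{1.bic} has a weak solution $c$ such that
\begin{equation}\label{1.ei}
  E(c(t_2))+\int_{t_1}^{t_2}P(c)dt\le E(c(t_1))
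\end{equation}
for all $0\le t_1<t_2$ outside a null subset of $(0,\infty)$. In particular,
$\frac{d}{dt}E(c)+P(c)\le0$ in the sense of distributions. If
$\log\rho^0\in L^r(\Omega)$ for some $1\le r<\infty$, then
$\log\rho\in L^\infty(0,\infty;L^r(\Omega))$.
\item[(ii)] There is $\lambda>0$, independent of $c^0$, such that this solution
satisfies
$$
  \sum_{i=1}^n\|c_i(t)-c_i^\Gamma\|_{L^2(\Omega)}^2
  \le\frac{E(c^0)}{\kappa b_-}e^{-\lambda t}\quad\mbox{for all }t>0.
$$
\end{enumerate}
\end{theorem}

Theorem 1 of \cite{JMZ} follows by taking $r=2$ and using
$e^{-\lambda t}\le\max\{1,\lambda^{-1}\}/(1+t)$. Its further assumptions
$d\le3$ and $\max_{i,j}a_{ij}/b_i<1$ are not needed. Its hypothesis on the data
requires a comment. The statement in the arXiv version, to which we refer
throughout, asks for $\log\rho^\Gamma\in L^1(\Omega)$, which is automatic for a
constant, while the proof uses $E(c^0)<\infty$ and
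$\log\rho^0\in L^2(\Omega)$. We show in the Appendix that both conditions are
consequences of the asserted regularity. Thus Theorem \ref{thm} covers every
initial datum for which the conclusion of \cite[Theorem 1]{JMZ} can hold. The
continuity of $D$ is likewise used in \cite{JMZ} without being listed.

Several ingredients are not new. Solving for $\mu$ instead of $c$ is the
boundedness-by-entropy method \cite{BDPS10,Jue15}, and the use of convexity in
the implicit Euler scheme goes back at least to \cite{AlLu83}. From \cite{JMZ}
we keep the energy inequality, the control of $\na c$ through $\rho\na\mu$, and
the idea of excluding vacuum by means of the equation for $\rho$, in which $p$
is comparable to $\rho$ at low density. Relative chemical potentials are used
systematically in \cite{BoDr21,DDGG20}. A second-order regularization with a
fixed-point argument in $L^2$ was applied to a related two-phase model in
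\cite{DMZ}. Truncations as test functions are classical \cite{Sta65}, and so is
the derivation of exponential decay from an inequality $\lambda E\le P$; see
\cite{DJT} for a time-discrete version for mixtures. Our compactness step is the
argument behind the Aubin--Lions lemma. To our knowledge, \cite{JMZ} contains the
only earlier proof of the theorem, and estimate \eqref{1.level} and the
exponential rate are new for this model. The case $\eps=0$, which we do not
consider, is studied for other pressure laws in \cite{DrJu20}.

Section \ref{sec.energy} fixes the notation and recalls the energy structure.
Section \ref{sec.aux} contains the estimates for the constitutive functions, and
Theorem \ref{thm} is proved in Section \ref{sec.proof}. The Appendix, which is
not used in the proof, concerns the assumptions on the initial data.


\section{Notation and energy structure}\label{sec.energy}

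Since $\pa\sigma/\pa c_i=b_i\sigma^2$ and $\sigma=1+\sigma\,b\cdot c$, formulas
\eqref{1.pmu} and \eqref{1.F} give
\begin{equation}\label{2.gd}
  \mu=\en'(c),\qquad p=c\cdot\mu-\en(c).
\end{equation}
Consequently, $\na p=\sum_ic_i\na\mu_i$, and \eqref{1.c} takes the form
$$
  \pa_tc=\diver(B(c)\na\mu),\qquad B(c)=c\otimes c+\eps D(c).
$$
The matrix $B$ is continuous, bounded, and positive semidefinite on $\dom$, and
the integrand of $P$ equals $\na\mu:B(c)\na\mu$. We will often use that
$|c|\le\rho<1/b_-$ in $\dom$.

The letter $C$ denotes positive constants that depend only on $\Omega$, $n$,
$\eps$, $D_0$, $D_1$, $A$, and $b$. We write $L^2$, $H_0^1$, $H^{-1}$ for the
spaces of scalar or vector-valued functions on $\Omega$, and we set
$z_+=\max\{z,0\}$ and $Q_T=\Omega\times(0,T)$. Only textbook results are used
\cite{GiTr01}, chiefly the Lax--Milgram lemma, Schauder's theorem (a continuous
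self-map of a nonempty compact convex subset of a Banach space has a fixed
point), Poincar\'e's inequality, the compactness of the embeddings
$H_0^1\subset L^2\subset H^{-1}$, and the Sobolev chain rule. None of them
requires regularity of $\pa\Omega$.


\section{Auxiliary results}\label{sec.aux}

The convexity of the free energy follows by completing a square.

\begin{lemma}[Convexity]\label{lem.Hess}
For all $c\in\dom$ and $v\in\R^n$, we have
$\rho\,v\cdot\en''(c)v\ge2\kappa|v|^2$.
\end{lemma}

\begin{proof}
Set $w=v+\sigma(b\cdot v)c$ and $S=\sum_iw_i^2/c_i$. Then
$$
  v\cdot\en''v=\sum_{i=1}^n\frac{v_i^2}{c_i}+2\sigma(b\cdot v)\sum_{i=1}^nv_i
  +\rho\sigma^2(b\cdot v)^2-2v\cdot Av=S-2v\cdot Av.
$$
As $b\cdot w=\sigma\,b\cdot v$, we have $v=w-(b\cdot w)c$. Moreover,
$|w|^2\le\rho S$ and, by the Cauchy--Schwarz inequality,
$(b\cdot w)^2\le S\sum_ib_i^2c_i\le b_+S$. Therefore
$$
  |v|\le\sqrt{\rho S}\big(1+\sqrt{\rho b_+}\big)\le2\sqrt{\rho S\,b_+/b_-},
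$$
and we conclude that
$\rho\,v\cdot\en''v\ge\big(b_-/(4b_+)-2\lambda^*/b_-\big)|v|^2\ge2\kappa|v|^2$.
\end{proof}

\begin{lemma}[Inversion of $c\mapsto\mu$]\label{lem.inv}
The map $\Phi$ has a smooth inverse $\Psi:\R^n\to\dom$. At $c=\Psi(\mu)$, it
holds that $|\Psi'(\mu)|\le\rho/(2\kappa)$ and $(p\circ\Psi)'(\mu)=c$. In
particular, $\Psi$ and $p\circ\Psi$ have bounded derivatives.
\end{lemma}

\begin{proof}
Let $\mu\in\R^n$. The function $\en(c)-\mu\cdot c$ is continuous on the bounded
set $\{c_1,\ldots,c_n\ge0,\ b\cdot c<1\}$. It tends to $+\infty$ as
$b\cdot c\to1$, because $\rho\ge b\cdot c/b_+$. Hence it has a minimizer $c$.
If $c_i=0$, increasing $c_i$ to a small $h>0$ would change its value by
$h\log h+O(h)<0$. So $c\in\dom$ and $\Phi(c)=\mu$. By Lemma \ref{lem.Hess},
$\Phi=\en'$ is injective, and its inverse is smooth with
$|\Psi'|=|(\en'')^{-1}|\le\rho/(2\kappa)$. Differentiating the second identity
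in \eqref{2.gd} with respect to $\mu$ gives $(p\circ\Psi)'=c$.
\end{proof}

\begin{lemma}[Pointwise bounds]\label{lem.point}
For all $c\in\dom$ and $i,j=1,\ldots,n$,
\begin{gather}
  \sigma+|\log(c_i/c_j)|\le C(1+|p|+|q|),\qquad \en^*(c)\le C(1+|p|),
  \label{3.bd}\\
  \kappa b_-|c-c^\Gamma|^2\le\en^*(c)
  \le C\big(|c-c^\Gamma|^2+|p-p^\Gamma|^2\big). \label{3.F}
\end{gather}
\end{lemma}

\begin{proof}
We have $\rho\sigma=p+c\cdot Ac\le C(1+|p|)$. Thus \eqref{3.bd} follows from
$\sigma\le1+b_+\rho\sigma$, from $\rho\log\sigma\le\rho\sigma$, and from
$$
  \log(c_i/c_j)=q_i-q_j-(b_i-b_j)\rho\sigma+2(Ac)_i-2(Ac)_j.
$$
Since $\en'(c^\Gamma)=0$ and $\en''\ge2\kappa b_-I$, Taylor's formula gives the
lower bound in \eqref{3.F}. It also gives the upper bound on a closed ball
in $\dom$ centered at $c^\Gamma$. Outside this ball, $1\le C|c-c^\Gamma|^2$, and
the upper bound follows from $\en^*\le C(1+|p|)\le C(1+|p-p^\Gamma|^2)$.
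\end{proof}

\begin{lemma}[Gradient bounds]\label{lem.grad}
Let $\mu\in H_0^1$ and $c=\Psi(\mu)$. Then $c-c^\Gamma$, $p-p^\Gamma$,
$q\in H_0^1$ and $\na p=\sum_ic_i\na\mu_i$. For some $\lambda>0$ independent of
$\mu$,
\begin{gather}
  \int_\Omega\big(|\na c|^2+|\na p|^2+|\na q|^2\big)dx\le CP(c),\qquad
  \lambda E(c)\le P(c), \label{3.P}\\
  \na\rho\cdot\na p\ge-C\rho^2|\na c|^2\quad\mbox{a.e. in }\{\rho<1/(2b_+)\}.
  \label{3.vac}
\end{gather}
\end{lemma}

\begin{proof}
The first assertions follow from Lemma \ref{lem.inv} and the chain rule. Since
$\mu_i-\mu_j=q_i-q_j$, we have
$\rho\na\mu_i=\na p+\sum_jc_j\na(q_i-q_j)$. By Lemma \ref{lem.inv},
$$
  |\na c|\le\frac{\rho}{2\kappa}|\na\mu|\le C(|\na p|+|\na q|).
$$
Together with \eqref{1.D0}, this is the first inequality in \eqref{3.P}. The
second one follows from the first, \eqref{3.F}, and Poincar\'e's inequality.

If $\rho<1/(2b_+)$, then $\sigma\le2$, and
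$\pa p/\pa c_i-1=\sigma\,b\cdot c+b_i\rho\sigma^2-2(Ac)_i$ is bounded in modulus
by $C\rho$. Hence $R=\na p-\na\rho$ satisfies $|R|\le C\rho|\na c|$, and
$\na\rho\cdot\na p=|\na\rho|^2+\na\rho\cdot R\ge-|R|^2/4$.
\end{proof}


\section{Proof of Theorem \ref{thm}}\label{sec.proof}

Let $0<\tau<1$. Starting from $c^0$, we look for $\mu^k\in H_0^1$, $k\ge1$, such
that $c^k=\Psi(\mu^k)$ satisfies
\begin{equation}\label{4.disc}
  \frac1\tau\int_\Omega(c^k-c^{k-1})\cdot\phi\,dx
  +\int_\Omega\na\phi:\big(B(c^k)+\tau I\big)\na\mu^kdx=0
  \quad\mbox{for all }\phi\in H_0^1.
\end{equation}

\subsection{Existence for the time-discretized problem}

Let $c^{k-1}:\Omega\to\dom$ be measurable. For $\nu\in L^2$, replace $c^k$ by
$\Psi(\nu)$ in both places in \eqref{4.disc}. By the Lax--Milgram lemma, the
resulting linear problem for $\mu^k$ has a unique solution
$\Lambda(\nu)\in H_0^1$. Since $\dom$ is bounded,
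$\|\Lambda(\nu)\|_{H_0^1}\le C\tau^{-2}$ for all $\nu$. Thus $\Lambda$ maps
$L^2$ into a closed ball of $H_0^1$, which is convex and compact in $L^2$.

Let $\nu_m\to\nu$ in $L^2$. Every subsequence has a further subsequence along
which $\nu_m\to\nu$ a.e.\ and $\Lambda(\nu_m)$ converges weakly in $H_0^1$. By
dominated convergence, $\Psi(\nu_m)\to\Psi(\nu)$ and
$B(\Psi(\nu_m))\na\phi\to B(\Psi(\nu))\na\phi$ in $L^2$. So the weak limit
solves the linear problem for $\nu$ and equals $\Lambda(\nu)$. Hence $\Lambda$ is
continuous on $L^2$, and Schauder's theorem provides a solution to
\eqref{4.disc}.

\subsection{Uniform estimates}

For $t\in((k-1)\tau,k\tau]$, set $t^\tau=k\tau$, $c^\tau(t)=c^k$, and
$\mu^\tau(t)=\mu^k$, and let $c^\tau(0)=c^0$, $0^\tau=0$. The functions
$\rho^\tau$, $p^\tau$, $q^\tau$ are those belonging to $c^\tau$.

{\em First test function.} Take $\phi=\mu^k$ in \eqref{4.disc}. By convexity,
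$\en(c^k)-\en(c^{k-1})\le(c^k-c^{k-1})\cdot\mu^k$, and therefore
\begin{equation}\label{4.ei}
  E(c^k)+\tau P(c^k)+\tau^2\|\na\mu^k\|_{L^2}^2\le E(c^{k-1}).
\end{equation}
Summing over $k$ and using $E\ge0$ and \eqref{3.P}, we obtain
\begin{equation}\label{4.est}
  \int_Q\big(|\na c^\tau|^2+|\na p^\tau|^2+|\na q^\tau|^2
  +\tau|\na\mu^\tau|^2\big)dxdt\le CE(c^0).
\end{equation}

{\em Second test function.} Let $0<s\le s_0:=\min\{\rho^\Gamma,1/(2b_+)\}$. Then
$\phi=-(s-\rho^k)_+\one$ belongs to $H_0^1$. With this choice, the term with $D$
drops out of \eqref{4.disc} because $D\one=0$. By the convexity of
$z\mapsto(s-z)_+^2$ and by \eqref{3.vac},
\begin{align*}
  \frac12\int_\Omega\big((s-\rho^k)_+^2-(s-\rho^{k-1})_+^2\big)dx
  &\le-\tau\int_{\{\rho^k<s\}}\na\rho^k\cdot
  \bigg(\rho^k\na p^k+\tau\sum_{i=1}^n\na\mu_i^k\bigg)dx\\
  &\le C\tau\int_\Omega\big(s^3|\na c^k|^2+\tau|\na c^k||\na\mu^k|\big)dx.
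\end{align*}
We sum over $k$ and apply the Cauchy--Schwarz inequality and \eqref{4.est}:
\begin{equation}\label{4.vac}
  \int_\Omega(s-\rho^\tau(t))_+^2dx
  \le\int_\Omega(s-\rho^0)_+^2dx+CE(c^0)\big(s^3+\sqrt\tau\big),\quad t>0.
\end{equation}

\subsection{The limit $\tau\to0$}

We pass to subsequences without relabeling them.

{\em Compactness.} The scheme can be written as an identity in $H^{-1}$,
\begin{equation}\label{4.int}
  c^\tau(t)=c^0+\int_0^{t^\tau}\diver G^\tau dt',\qquad
  G^\tau=c^\tau\otimes\na p^\tau+\eps D(c^\tau)\na q^\tau+\tau\na\mu^\tau.
\end{equation}
By \eqref{4.est}, we may assume that $G^\tau\rightharpoonup G$ in $L^2(Q)$ and
that $c^\tau-c^\Gamma$, $p^\tau-p^\Gamma$, $q^\tau$ converge weakly in
$L^2(0,\infty;H_0^1)$. Define
$$
  c(t)=c^0+\int_0^t\diver G\,dt'.
$$
Then $c(0)=c^0$ and $\pa_tc=\diver G\in L^2(0,\infty;H^{-1})$. As
$|t^\tau-t|<\tau$, identity \eqref{4.int} shows that
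$c^\tau(t)\rightharpoonup c(t)$ in $H^{-1}$ for every $t$. The functions $c^\tau$
are uniformly bounded, so
\begin{equation}\label{4.weak}
  c^\tau(t)\rightharpoonup c(t)\ \mbox{weakly in }L^2
  \mbox{ and strongly in }H^{-1}\quad\mbox{for every }t\ge0.
\end{equation}
By dominated convergence, $c^\tau\to c$ in $L^2(0,T;H^{-1})$ for every $T$. In
particular, the weak limit of $c^\tau-c^\Gamma$ in $L^2(0,\infty;H_0^1)$ is
$c-c^\Gamma$, and
$$
  \|c^\tau-c\|_{L^2(Q_T)}^2
  \le\|c^\tau-c\|_{L^2(0,T;H^{-1})}\|c^\tau-c\|_{L^2(0,T;H_0^1)}\to0.
$$
Thus we may also assume that $c^\tau\to c$ a.e.\ in $Q$.

{\em Absence of vacuum.} The left-hand side of \eqref{4.vac} is convex and
continuous on $L^2$, hence weakly lower semicontinuous. By \eqref{4.weak},
$$
  \frac{s^2}{4}|\{\rho(t)\le s/2\}|\le\int_\Omega(s-\rho(t))_+^2dx
  \le s^2|\{\rho^0<s\}|+CE(c^0)s^3
$$
for all $t>0$ and $0<s\le s_0$, which is \eqref{1.level}. Letting $s\to0$ shows
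that $\rho(t)>0$ a.e., since $\rho^0>0$. With $s=2e^{-y}$ and
$y\ge y_0:=\max\{0,\log(2/s_0)\}$, inequality \eqref{1.level} reads
$$
  |\{-\log\rho(t)\ge y\}|\le4|\{\log(2/\rho^0)>y\}|+CE(c^0)e^{-y}.
$$
Multiplying by $ry^{r-1}$ and integrating over $(y_0,\infty)$ gives, with a
constant $C_r$ that also depends on $r$,
$$
  \int_\Omega(-\log\rho(t))_+^rdx
  \le y_0^r|\Omega|+4\int_\Omega|\log(2/\rho^0)|^rdx+C_rE(c^0).
$$
As $\rho\le1/b_-$, the assertion on $\log\rho$ in part (i) follows.

{\em Identification of the limit.} The functions $p^\tau$ and $q^\tau$ are
bounded in $L^2(Q_T)$ for every $T$. By Fatou's lemma,
$\liminf_{\tau\to0}(|p^\tau|+|q^\tau|)<\infty$ a.e.\ in $Q$. Hence, by
\eqref{3.bd}, at almost every point there is a subsequence along which
$\sigma(c^\tau)$ and all ratios $c_i^\tau/c_j^\tau$ stay bounded. At such a
point, $b\cdot c<1$, and either all $c_i$ are positive or all of them vanish.
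The second case is excluded by $\rho>0$. Thus $c\in\dom$ a.e.\ in $Q$.

It follows by continuity that $p^\tau$, $q^\tau$, $D(c^\tau)$, $\en^*(c^\tau)$
converge a.e.\ to $p(c)$, $q(c)$, $D(c)$, $\en^*(c)$. This identifies the weak
limits of $p^\tau-p^\Gamma$ and $q^\tau$ and proves \eqref{1.reg}. The product of
a uniformly bounded, a.e.\ convergent sequence and a weakly convergent sequence
in $L^2(Q)$ converges weakly to the product of the limits. Since
$\tau\na\mu^\tau\to0$ in $L^2(Q)$ by \eqref{4.est}, we obtain
$G=c\otimes\na p+\eps D(c)\na q$. So $c$ is a weak solution.

{\em Free energy inequality.} By \eqref{3.bd} and \eqref{3.F}, the nonnegative
functions $\en^*(c^\tau)$ are bounded in $L^2(Q_T)$. As they converge a.e., they
converge in $L^1(Q_T)$. We may therefore assume that $E(c^\tau(t))\to E(c(t))$
for a.e.\ $t>0$, and this holds trivially for $t=0$. Let $t_1<t_2$ be two such
times. Summation of \eqref{4.ei} gives, for small $\tau$,
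$$
  E(c^\tau(t_2))+\int_{t_1^\tau}^{t_2}\int_\Omega
  \big(|\na p^\tau|^2+\eps|D(c^\tau)^{1/2}\na q^\tau|^2\big)dxdt
  \le E(c^\tau(t_1)).
$$
By the above remark on products, $\na p^\tau$ and $D(c^\tau)^{1/2}\na q^\tau$,
multiplied by the indicator function of $(t_1^\tau,t_2)$, converge weakly in
$L^2(Q)$ to $\na p$ and $D(c)^{1/2}\na q$, multiplied by that of $(t_1,t_2)$.
Weak lower semicontinuity of the norm yields \eqref{1.ei}. Part (i) is proved.

\subsection{Large-time asymptotics}

By \eqref{4.ei} and \eqref{3.P}, we have
$(1+\lambda\tau)E(c^k)\le E(c^{k-1})$. Together with \eqref{3.F}, this gives
$$
  \kappa b_-\|c^\tau(t)-c^\Gamma\|_{L^2}^2\le E(c^\tau(t))
  \le(1+\lambda\tau)^{-t/\tau}E(c^0),\quad t>0.
$$
Letting $\tau\to0$ and using \eqref{4.weak} proves part (ii). \qed


\begin{appendix}
\section{Necessity of the assumptions on the initial data}

\begin{proposition}
Let $c^0:\Omega\to\dom$ be measurable, and let $c$ be a weak solution to
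\eqref{1.c}--\eqref{1.bic}. Then $E(c^0)<\infty$. If moreover
$\log\rho\in L^\infty(0,\infty;L^r(\Omega))$ for some $1\le r<\infty$, then
$\log\rho^0\in L^r(\Omega)$.
\end{proposition}

\begin{proof}
By \eqref{1.reg}, $c(t)\to c^0$ in $L^2$ as $t\to0$, so the second claim follows
from Fatou's lemma. For the first claim, let $u=\rho\sigma=p+c\cdot Ac$. Then
$u-u^\Gamma\in L^2(0,\infty;H_0^1)$. Define on $\dom$ the nonnegative function
$$
  g(c)=\sup_{z\ge u^\Gamma}
  \big\{\rho\log(z/u^\Gamma)-(z-u^\Gamma)(1-b\cdot c)\big\}.
$$
The supremum is attained at $z=\max\{u,u^\Gamma\}$. If $u\le u^\Gamma$, then
$g=0$ and $0\le\rho\log\sigma\le u^\Gamma$. Otherwise,
$g=\rho\log\sigma+\rho\log(\rho/u^\Gamma)-\rho+u^\Gamma(1-b\cdot c)$. Hence $g$
is continuous and $g-\en^*$ is bounded. By \eqref{3.bd}, the function
$\gamma(t)=\int_\Omega g(c(t))dx$ is integrable on bounded intervals.

As a supremum of affine functions, $g$ has at $c$ the subgradient
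$$
  \xi=\log(z/u^\Gamma)\one+(z-u^\Gamma)b,\qquad z=\max\{u,u^\Gamma\}.
$$
This is a Lipschitz function of $u$ that vanishes at $u^\Gamma$, so
$\xi\in L^2(0,\infty;H_0^1)$ along the solution. We integrate the inequality
$g(c(t))-g(c(t+h))\le\xi(t)\cdot(c(t)-c(t+h))$ over $Q_T$ and divide by $h>0$:
$$
  \frac1h\int_0^h\gamma\,dt\le\frac1h\int_T^{T+h}\gamma\,dt
  +\|\xi\|_{L^2(0,\infty;H_0^1)}\|\pa_tc\|_{L^2(0,\infty;H^{-1})}.
$$
If $T$ is a Lebesgue point of $\gamma$, the right-hand side stays bounded as
$h\to0$. Thus $\gamma$ is bounded along some sequence $t_m\to0$, and Fatou's
lemma gives $\int_\Omega g(c^0)dx<\infty$. This means that $E(c^0)<\infty$.
\end{proof}
\end{appendix}


\end{document}
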